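\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Droplet and domain-wall energies bound each other in the two-dimensional Ising spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove two inequalities between droplet and domain-wall energies in the Gaussian Ising spin glass on an $L\times L$ square with two fixed and two free sides. The cheapest connected cluster containing a given spin of the middle column costs, on average, at most 19 times the mean domain-wall energy. Conversely, the mean domain-wall energy is at most $(2L^2/n)(1+\ln L)$ times the largest mean energy of an optimal cluster of $n$ or more spins rooted on that column. It follows that the exponent of scale-invariant droplets, if it exists and is not positive, equals the domain-wall exponent. The exponent of clusters of fixed volume cannot be smaller. One of the two inequalities also holds on the torus.
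\end{abstract}

\maketitle

\section{Introduction}

The droplet picture of spin glasses\cite{fh} uses one exponent for two kinds of excitation. A domain wall, forced across a sample of size $L$ by a change of boundary conditions,\cite{bm} has an energy of order $L^{\theta}$. The cheapest compact cluster of size $\ell$ that can be reversed around a given spin has an energy of order $\ell^{\theta'}$. The identity $\theta'=\theta$ is an assumption of the theory, and in three dimensions it has been challenged by numerical work.\cite{tnt}

In two dimensions $\theta$ is known accurately. Khoshbakht and Weigel\cite{kw} obtain $\theta=-0.2793(3)$, and the value appears not to depend on the boundary conditions.\cite{hbcmy} Estimates of $\theta'$ are much more scattered. Values between about $-0.42$ and $-0.47$ were obtained by reversing a central spin\cite{ka,k} and from the statistics of lowest excitations,\cite{prs} whereas Ref.~\onlinecite{hy} found a value near $\theta$. Hartmann and Moore\cite{hm1} fitted their droplet energies to
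\begin{equation}
\av{\Delta E}=c_1\ell^{\theta}+c_2\ell^{-\omega},
\label{corr}
\end{equation}
and attributed the value $-0.47$ to the second term.

Berthier and Young\cite{by} tested this explanation on the optimal connected clusters introduced in Ref.~\onlinecite{lbmm}. For volumes fixed at up to 64 spins they estimated $\theta'\simeq-0.23$ and saw no crossover. When the volume could vary by a factor of two, a crossover appeared at the smallest sizes. A later study of larger systems\cite{hm2} favored a single exponent for most ways of generating droplets, but was inconclusive for lowest excitations.

There are now rigorous results on the existence and geometry of low-energy excitations, notably by Chatterjee\cite{ch} and by Newman and Stein.\cite{ns} To our knowledge, however, neither $\theta'\le\theta$ nor $\theta'\ge\theta$ has been derived for the square lattice, even granting that the exponents exist.

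Here we derive both relations from inequalities that hold at finite size with no scaling assumption. For one direction we show that a chain of touching droplets across the sample bounds the wall energy. For the other we show that a wall can pass on either side of a given spin at low cost, so that the two routes enclose a cheap droplet. The inequalities are Theorems~\ref{thmA} and \ref{thmB}, and the equality of the exponents is Theorem~\ref{thmC}.

\section{The Model and Details of the Method}
\label{model}

The Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{\av{x,y}}J_{xy}S_xS_y ,
\end{equation}
with $S_x=\pm1$ and independent standard Gaussian couplings between nearest neighbors. The free spins occupy $V=\{1,\dots,L\}^2$, where $L\ge3$ is odd, and $N=L^2$. Two further columns, numbered $0$ and $L+1$, carry spins fixed at $+1$ and are joined to $V$ by horizontal bonds. The top and bottom edges are free. We call column $(L+1)/2$ the \textit{midline} and denote it by $M$. Periodic boundaries are treated in Sec.~\ref{periodic}.

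We write $\av{\cdot}$ for the disorder average and $z_\pm=\max(\pm z,0)$. For $A\subset V$, let $\partial A$ be the set of bonds with exactly one end in $A$. With $\sd$ denoting symmetric difference, $\partial(A\sd B)=\partial A\sd\partial B$.

Let $S^0$ be the ground state, which is almost surely unique. Give each bond the weight
\begin{equation}
w_{xy}=2J_{xy}S^0_xS^0_y ,
\end{equation}
and let $w(F)$ be the total weight of a set $F$ of bonds. Reversing a nonempty set $A$ costs $w(\partial A)$, which is almost surely positive. Individual weights may be negative.

A \textit{cluster} is a connected subset of $V$. For a set $I$ of allowed volumes, the droplet energy at $x$ is
\begin{equation}
\Delta E_I(x)=\min_{A\ni x,\ |A|\in I}w(\partial A),
\end{equation}
where $A$ runs over clusters. The two quantities of Ref.~\onlinecite{by} are the fixed-size energy $\Delta E_n$ and the scale-invariant energy $\Delta E_{[n,2n)}$. Both are at least $\Delta E_{\ge n}$.

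We omit the subscript when the volume is unrestricted. The boundary of any set is the disjoint union of the boundaries of its components, each of which has nonnegative weight. Hence $\Delta E(x)$ is the least cost of reversing $S_x$ by any excitation, connected or not.

Let $\Sigma$ be the set of bonds between columns $L$ and $L+1$. Reversing the fixed spins on the right amounts to changing the sign of the couplings on $\Sigma$. In this \textit{reversed system}, the configuration obtained from $S^0$ by flipping $A$ has energy ${\cal H}(S^0)+w(\Sigma\sd\partial A)$. The domain-wall energy and its mean size are therefore
\begin{equation}
X=\min_{A\subset V}w(\Sigma\sd\partial A),\qquad W_L=\av{|X|}.
\label{wall}
\end{equation}
The sign change on $\Sigma$ preserves the law of the couplings and sends $X$ to $-X$. So $X$ is symmetric, and $\av{X_+}=\av{X_-}=W_L/2$. We put $\theta=\lim\ln W_L/\ln L$ when the limit exists.

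Our probabilistic tool is the log-concavity of Gaussian disorder conditioned on a spin configuration, a property that is also used in mean-field theory.\cite{bmo} Pr\'ekopa's theorem\cite{pr} states that a probability measure $\nu$ with a log-concave density satisfies
\[
\nu(\lambda U+(1-\lambda)U')\ge\nu(U)^\lambda\,\nu(U')^{1-\lambda}
\]
for convex sets $U,U'$ and $0<\lambda<1$.

\begin{lemma}
\label{lc}
Let $\cal F$ be a nonempty family of sets of bonds that does not depend on the couplings, and let $Z=\min_{F\in\cal F}w(F)$. Then $Q(t)=\Pr(Z>t)$ is log-concave on the real line.
\end{lemma}

\pf For a fixed configuration $S$, the variables $2J_{xy}S_xS_y$ are independent centered Gaussians. Their joint density $\varphi$ does not depend on $S$. The configuration $S$ is a ground state exactly when these variables lie in the convex cone
\[
{\cal C}=\{w:\ w(\partial A)\ge0\ \text{for all }A\subset V\}.
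\]
Summing over $S$ shows that $w$ has the log-concave density
\begin{equation}
2^N\varphi(w)\,{\bf 1}_{\cal C}(w).
\label{density}
\end{equation}
As a minimum of linear functions, $Z$ is concave in $w$. The sets $U_t=\{Z>t\}$ are thus convex, and $\lambda U_s+(1-\lambda)U_t\subset U_{\lambda s+(1-\lambda)t}$. Pr\'ekopa's theorem gives the claim. \done

We need two consequences. The first is familiar from the theory of distributions with increasing failure rate.\cite{bp}

\begin{lemma}
\label{tails}
Let $Z$ be as in Lemma~\ref{lc}.

(a) If $Z>0$ almost surely and $\mu=\av{Z}$, then for $t\ge0$
\begin{equation}
\Pr(Z\le t)\le t/\mu,\qquad \av{(Z-t)_+}\le\mu e^{-t/\mu}.
\label{ifr}
\end{equation}

(b) If $\Pr(Z\le0)\ge1/4$, then $\av{Z}\le19\av{Z_-}$.
\end{lemma}

\pf (a) Log-concavity and $Q(0)=1$ give $Q(s+t)\le Q(s)Q(t)$ for $s,t\ge0$. Put $T(t)=\av{(Z-t)_+}=\int_t^\infty Q$. Integrating over $s$ gives $T(t)\le\mu Q(t)$. The first bound follows because $T(t)\ge\mu-t$. The second follows because $T(0)=\mu$ and $T'=-Q\le-T/\mu$ almost everywhere.

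(b) If $Q(0)=0$, then $Z\le0$ and there is nothing to prove. Otherwise the convex function $R=-\ln Q$ is finite near $0$, and $R(0)\ge r:=\ln(4/3)$. Let $h$ be the slope of a supporting line at $0$. It is positive, since $R(t)\to0$ as $t\to-\infty$. Thus
\[
Q(t)\le\min(1,e^{-r-ht})\quad\text{for all real }t.
\]
The right side is $\Pr(Y>t)$ for $Y=(\xi-r)/h$, where $\xi$ is exponential with mean one. So $Z$ is stochastically smaller than $Y$, and
\[
\av{Z}\le\frac{1-r}{h},\qquad
\av{Z_-}\ge\av{Y_-}=\frac{r-1+e^{-r}}{h}.
\]
Finally, $(1-r)/(r-1/4)=18.90\ldots<19$. \done

Our combinatorial tool is Seymour's theorem on sums of circuits,\cite{sey} a consequence of the work of Edmonds and Johnson.\cite{ej} It states that a nonnegative function $u$ on the edges of a finite graph is a nonnegative linear combination of indicator functions of circuits if and only if
\begin{equation}
u(e)\le u(D\setminus\{e\})
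\label{cut}
\end{equation}
for every edge cut $D$ and every $e\in D$.

\section{Results}

\subsection{Clusters of Fixed Size}

\subsubsection{Droplet Energies}

We first show that large droplets cannot all be much cheaper than a wall.

\begin{theorem}
\label{thmA}
For $1\le n\le N$,
\begin{equation}
W_L\le\frac{2N}{n}\,(1+\ln L)\,\max_{x\in M}\av{\Delta E_{\ge n}(x)}.
\label{A}
\end{equation}
In particular, this holds with $\Delta E_n$ or $\Delta E_{[n,2n)}$ in place of $\Delta E_{\ge n}$.
\end{theorem}

We work on the dual lattice, as in the matching approach to ground states.\cite{bieche} Roll the sample into a cylinder and shrink all the fixed spins to one vertex $g$. This gives a connected plane graph $G$. Two of its faces, $a$ and $b$, are the caps of the cylinder, adjacent to the bottom and top rows. Identify each bond with the edge of the dual graph $G^*$ that crosses it. Then $\Sigma$ is a path from $a$ to $b$ in $G^*$.

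By planar duality, the cuts of either graph are the even subgraphs of the other, where ``even'' means that every vertex has even degree. Every circuit $\Gamma$ of $G^*$ is thus of the form $\partial A$. Every path $\Pi$ from $a$ to $b$ is of the form $\Sigma\sd\partial A$, because $\Pi\sd\Sigma$ is even. Hence
\begin{equation}
w(\Gamma)\ge0,\qquad w(\Pi)\ge X.
\label{dual}
\end{equation}

Say that a circuit of $G$ \textit{winds} if it contains an odd number of bonds of $\Sigma$. Such a circuit separates $a$ from $b$. It therefore shares a site with every lattice path from the bottom row to the top row. In the present geometry it also passes through $g$.

One would like to build a wall out of arcs of droplet boundaries. The difficulty is that a boundary is cheap only through cancellations between positive and negative weights, so a given arc need not be cheap. The next lemma avoids having to choose the arcs.

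\begin{lemma}
\label{chain}
Suppose that every winding circuit of $G$ contains a bond of at least one of $\partial A_1,\dots,\partial A_m$. Then
\begin{equation}
2X_+\le\sum_{k=1}^m w(\partial A_k).
\end{equation}
\end{lemma}

\pf Add to $G^*$ an edge $e_0$ joining $a$ to $b$, and set $w(e_0)=0$ and $u(e_0)=2$. For any other edge $e$, let $u(e)$ be the number of indices $k$ with $e\in\partial A_k$. We check Eq.~(\ref{cut}) for a cut $D$ of the enlarged graph. Each $\partial A_k$ is an even subgraph, so it meets $D$ in an even number of edges.

If $e\ne e_0$, every $\partial A_k$ that contains $e$ contains another edge of $D$. This gives Eq.~(\ref{cut}).

If $e=e_0$, then $D\setminus\{e_0\}$ is a cut of $G^*$ separating $a$ from $b$, so it meets the path $\Sigma$ an odd number of times. As an even subgraph of $G$ it is an edge-disjoint union of circuits, one of which must wind. Hence some $\partial A_k$ meets $D\setminus\{e_0\}$, and does so at least twice. Again Eq.~(\ref{cut}) holds.

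Seymour's theorem now gives $u=\sum_\Gamma\lambda_\Gamma{\bf 1}_\Gamma$, a sum over circuits with $\lambda_\Gamma\ge0$. The circuits through $e_0$ have coefficients adding up to $u(e_0)=2$. Each consists of $e_0$ and a path from $a$ to $b$. By Eq.~(\ref{dual}),
\[
\sum_k w(\partial A_k)=\sum_\Gamma\lambda_\Gamma w(\Gamma)\ge2X.
\]
The left side is also nonnegative. \done

\noindent\textit{Proof of Theorem~\ref{thmA}.} Let $x_j$ be the midline site in row $j$. Put $Z_j=\Delta E_{\ge n}(x_j)$, and let $B_j$ be a cluster attaining it. Say that two clusters touch if their union is connected. Since $B_j$ touches $B_{j+1}$, these clusters contain a chain from $B_1$ to $B_L$ in which consecutive members touch. Let $A_1,\dots,A_m$ be a shortest such chain.

Members that are not consecutive are disjoint, or the chain could be shortened. Thus $A_1,A_3,A_5,\dots$ are disjoint sets of at least $n$ sites each, and $m\le2N/n$.

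The union of the chain joins the bottom row to the top row, so every winding circuit visits some $A_k$. The circuit also visits $g\notin A_k$, and therefore contains a bond of $\partial A_k$. Lemma~\ref{chain} gives, sample by sample,
\[
2X_+\le\frac{2N}{n}\max_jZ_j.
\]
Let $\mu=\max_j\av{Z_j}$ and $t=\mu\ln L$. The second bound in Eq.~(\ref{ifr}) is increasing in the mean, so
\[
\av{\max_jZ_j}\le t+\sum_j\av{(Z_j-t)_+}\le\mu(1+\ln L).
\]
Since $W_L=2\av{X_+}$, Eq.~(\ref{A}) follows. \done

For compact droplets, an energy $\ell^{\theta'}$ means an energy $n^{\theta'/2}$. We give this the following precise meaning. Let $\epsilon_L(n,x)$ be the mean energy of either the fixed-size or the scale-invariant droplet. We say that these droplets \textit{have exponent} $\theta'$ if, for every $\delta\in(0,1)$, there is a constant $C_\delta$ such that for all $L$ and all $x\in M$,
\begin{align}
\epsilon_L(n,x)&\le C_\delta\,n^{\theta'/2+\delta}&&(1\le n\le N^{1-\delta}),
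\label{up}\\
\epsilon_L(n,x)&\ge C_\delta^{-1}n^{\theta'/2-\delta}&&(1\le n\le N).
\label{low}
\end{align}
This allows logarithmic factors, corrections of the type in Eq.~(\ref{corr}), a change of amplitude near the free edges, and an arbitrary rise in energy as the cluster fills the sample.

Taking $n=\lfloor N^{1-\delta}\rfloor$ in Eq.~(\ref{A}) and using Eq.~(\ref{up}), we get
\[
W_L\le C'_\delta\,(1+\ln L)\,N^{\delta+(1-\delta)(\theta'/2+\delta)}.
\]
Since $\delta$ is arbitrary,
\begin{equation}
\limsup_{L\to\infty}\frac{\ln W_L}{\ln L}\le\theta'.
\label{limsup}
\end{equation}
Thus $\theta'\ge\theta$ for both kinds of cluster.

\subsubsection{Distribution of Droplet Energies}

Lemma~\ref{tails}(a) applies to every $\Delta E_I(x)$. Uniformly in $I$, $x$ and $L$, the ratio $\Delta E_I/\av{\Delta E_I}$ has an exponential upper tail, and it is below $s$ with probability at most $s$. The mean, the median and the root mean square therefore differ only by bounded factors.

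Define the weight at the origin by $P_I(0)=\lim_{t\downarrow0}\Pr(\Delta E_I\le t)/t$. The limit exists because $-\ln Q$ is convex and vanishes at $0$. Equation~(\ref{ifr}) gives
\begin{equation}
P_I(0)\,\av{\Delta E_I}\le1.
\label{origin}
\end{equation}

The proof applies on any finite connected lattice, to any fixed family of excitations. This includes the ``cross'' droplets of Ref.~\onlinecite{hm2}, for which the data suggested $P(0)\sim L^{0.45}$ together with $\av{\Delta E}\sim L^{-0.28}$. By Eq.~(\ref{origin}), these two laws cannot both be asymptotic.

\subsection{Clusters with a Range of Size}

\subsubsection{Droplet Energies}

We now show that cheap walls produce cheap droplets.

\begin{theorem}
\label{thmB}
For every $x\in M$,
\begin{equation}
\av{\Delta E(x)}\le19\,W_L.
\label{B}
\end{equation}
Moreover, summing over the powers of two $n=1,2,4,\dots$ not exceeding $N$,
\begin{equation}
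\sum_n\frac{1}{\av{\Delta E_{[n,2n)}(x)}}\ge\frac{1}{38\,W_L}.
\label{Bsum}
\end{equation}
\end{theorem}

\pf Divide the walls in Eq.~(\ref{wall}) into two classes, and let
\[
X_0=\min_{A\not\ni x}w(\Sigma\sd\partial A),\qquad
X_1=\min_{A\ni x}w(\Sigma\sd\partial A).
\]
Then $X=\min(X_0,X_1)$. Up to the common term ${\cal H}(S^0)$, the numbers $X_0$ and $X_1$ are the lowest energies of the reversed system for the two values of $S_x$. So $|X_1-X_0|$ is the least cost of reversing $S_x$ in that system, and it has the same law as $\Delta E(x)$. Using $|X_1-X_0|=X_0+X_1-2X$ and $\av{X}=0$, we obtain
\begin{equation}
\av{\Delta E(x)}=\av{X_0}+\av{X_1}.
\label{identity}
\end{equation}

Let $\tau$ be the reflection in the midline. It fixes $x$ and preserves the density (\ref{density}). It also satisfies $\tau\Sigma=\Sigma\sd\partial V$, so
\[
\tau(\Sigma\sd\partial A)=\Sigma\sd\partial(V\setminus\tau A).
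\]
Thus $\tau$ exchanges the two classes, and $X_0$ and $X_1$ have the same law. It follows that
\[
2\Pr(X_0\le0)\ge\Pr(X\le0)\ge\tfrac12.
\]
Lemma~\ref{tails}(b) applies to $X_0$. Since $X_0\ge X$, it gives
\[
\av{X_0}\le19\av{(X_0)_-}\le19\av{X_-}=\tfrac{19}{2}W_L.
\]
Together with Eq.~(\ref{identity}), this proves Eq.~(\ref{B}).

Let $\Lambda$ be the sum in Eq.~(\ref{Bsum}). The energy $\Delta E(x)$ is the minimum of the $\Delta E_{[n,2n)}(x)$ appearing there. A union bound and Eq.~(\ref{ifr}) give $\Pr(\Delta E(x)\le t)\le\Lambda t$. Therefore
\[
\av{\Delta E(x)}\ge\int_0^{1/\Lambda}(1-\Lambda t)\,dt=\frac1{2\Lambda},
\]
and Eq.~(\ref{Bsum}) follows from Eq.~(\ref{B}). \done

\begin{theorem}
\label{thmC}
Suppose that the scale-invariant droplets have exponent $\theta'$ in the sense of Eqs.~(\ref{up}) and (\ref{low}). If either $\theta'\le0$ or $\inf_LW_L=0$, then the domain-wall exponent exists and
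\begin{equation}
\theta=\theta'.
\end{equation}
\end{theorem}

\pf If $\theta'>0$, then Eq.~(\ref{low}) with $\delta<\theta'/2$ bounds the sum in Eq.~(\ref{Bsum}) uniformly in $L$, so $\inf_LW_L>0$. Under either assumption we therefore have $\theta'\le0$.

By Eq.~(\ref{low}), the sum is then bounded by an increasing geometric series, and is at most $C'_\delta N^{\delta-\theta'/2}$. Hence $W_L\ge L^{\theta'-2\delta}/(38C'_\delta)$ for every $\delta$. This gives $\liminf\ln W_L/\ln L\ge\theta'$, and Eq.~(\ref{limsup}) completes the proof. \done

The lower bound (\ref{low}) was needed at only one site, which may be taken to be the center of the sample.

\subsubsection{Distribution of Droplet Energies}

Distinct clusters have distinct nonempty boundaries, so their energies are linearly independent linear forms in $w$. The density (\ref{density}) is at most a constant times a Gaussian density. At fixed $L$, the probability that two different clusters both cost at most $t$ is thus $O(t^2)$. By inclusion and exclusion, the weights at the origin add. For $2n-1\le N$,
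\begin{equation}
\sum_{m=n}^{2n-1}P_m(0)=P_{[n,2n)}(0)\le\frac1{\av{\Delta E_{[n,2n)}}}.
\end{equation}
Averaged over the range, the fixed-size intercept is exactly $n$ times smaller than the scale-invariant one. This agrees with Ref.~\onlinecite{by}, where an intercept was detected only when the size could vary.

\subsubsection{Fractal Dimension of the Droplets}

Theorems~\ref{thmA} and \ref{thmB} can also be combined without assuming a power law or compactness. Consider the cluster that attains $\Delta E(x)$, which is the analog in our geometry of the droplets of Ref.~\onlinecite{ka}. Let $K_L=\max_{x\in M}\av{\Delta E(x)}$. Let $n_L$ be the largest integer such that, for every $x\in M$, this cluster has at least $n_L$ spins with probability at least $1/2$.

Markov's inequality gives $\Pr(\Delta E(x)>4K_L)\le1/4$. Hence $\Pr(\Delta E_{\ge n_L}(x)\le4K_L)\ge1/4$, and Eq.~(\ref{ifr}) gives $\av{\Delta E_{\ge n_L}(x)}\le16K_L$. Equations~(\ref{A}) and (\ref{B}) now yield, with no hypothesis,
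\begin{equation}
\frac1{19}\le\frac{W_L}{K_L}\le32\,\frac{N}{n_L}\,(1+\ln L).
\label{sandwich}
\end{equation}
If $n_L/N$ stays bounded away from zero, the two energies agree up to a factor of order $\ln L$. More generally, if $W_L\sim L^\theta$, $K_L\sim L^{\theta'}$ and $n_L\sim L^{d_f}$, then
\begin{equation}
0\le\theta-\theta'\le2-d_f.
\label{df}
\end{equation}
With the measured $\theta$, a value $\theta'=-0.47$ would require $d_f\le1.81$. So a second exponent is possible only for fractal droplets of the kind proposed by Kawashima.\cite{k} The larger simulations of Refs.~\onlinecite{hm1,hm2} find volumes growing as $L^2$.

\subsection{Periodic Boundary Conditions}
\label{periodic}

Now take a cylinder or a torus, periodic in the horizontal direction, with $L$ even and no fixed spins. Let $\Sigma$ be the bonds between two adjacent columns, so that $X$ is the antiperiodic minus the periodic ground-state energy. The ground state is unique up to a global flip. Equation~(\ref{density}) holds with $2^{N-1}$ in place of $2^N$, and Lemmas~\ref{lc} and \ref{tails} are unchanged.

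Let $\tau$ be the horizontal translation by $L/2$. Take any site $x$ and put $y=\tau x$. Classify the walls $\Sigma\sd\partial A$ by the parity of $|A\cap\{x,y\}|$. We have $\tau\Sigma=\Sigma\sd\partial B$, where $B$ consists of $L/2$ consecutive columns and contains exactly one of $x$ and $y$. So $\tau$ again exchanges the two classes. The proof of Eq.~(\ref{B}) then shows that the least cost of reversing the product $S_xS_y$ has mean at most $19W_L$.

The optimal set or its complement has at most $N/2$ sites, and its component containing $x$ or $y$ costs no more than it does. We apply the union bound at both sites, which are equivalent by symmetry. Restricting all clusters to at most $N/2$ spins, we get
\begin{equation}
\sum_n\frac{1}{\av{\Delta E_{[n,2n)}(x)}}\ge\frac1{76\,W_L},
\end{equation}
where $n$ runs over the powers of two up to $N/2$. As in Theorem~\ref{thmC}, it follows that $\theta'\le\theta$ whenever the exponents exist and $\theta<0$. This applies to the torus used in Ref.~\onlinecite{by}.

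The cylinder is planar, so Lemma~\ref{chain} holds there as well. Theorem~\ref{thmA} follows for any column $M$ if we admit only clusters that contain no winding circuit. Indeed, a winding circuit that visits such a cluster must also leave it, and this was the only use of the vertex $g$. We have no proof of Theorem~\ref{thmA} on the torus.

\section{Conclusions}

We have compared droplets with domain walls directly, without estimating either energy separately. The main consequences are these.
\begin{enumerate}
\item In the square with two fixed sides, the two energies bound each other through Eqs.~(\ref{A}), (\ref{B}) and (\ref{sandwich}), with explicit constants and no scaling assumption.

\item If scale-invariant droplets have a nonpositive exponent, it is exactly the domain-wall exponent. Given the measured $\theta\simeq-0.279$, neither $-0.47$ nor $-0.23$ can be their asymptotic exponent.

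\item For clusters of fixed size, $\theta'\ge\theta$. For droplets of unrestricted size, any gap $\theta-\theta'$ is at most $2-d_f$.
\end{enumerate}

We have not proved that the droplet exponent exists. Theorem~\ref{thmC} assumes this, and assumes that the power law bounds the energies along the whole midline, including its ends at the free edges. The reverse inequality for clusters of exactly $n$ spins also remains open, as does the size of the correction term in Eq.~(\ref{corr}).

The proof that droplets are no more expensive than walls uses only convexity and a lattice symmetry. The converse uses planarity, through Lemma~\ref{chain}. Our results therefore leave open the possibility that $\theta'<\theta$ in three dimensions.\cite{tnt,lbmm}

\end{document}
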